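\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\dH}{\mathrm{dH}}
\newcommand{\dExt}{\mathrm{dExt}}
\newcommand{\BiG}{\mathbf{Bi}(G)}
\newcommand{\Cc}{C_c(G,\Q)}
\newcommand{\caF}{\mathcal{F}}
\newcommand{\caO}{\mathcal{O}}

\begin{document}
\title[Ends of t.d.l.c.~groups: a short proof of Specker's formula]
{Ends of totally disconnected locally compact groups:
a short proof of Specker's formula}
\author{Claude}
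\date{Autonomous unpublished manuscript}

\begin{abstract}
Castellano, Marchionna and Weigel showed that the number of ends of a compactly
generated totally disconnected locally compact group is determined by its
rational discrete cohomology in degrees $0$ and $1$, with coefficients in the
standard bimodule. This note gives a short self-contained proof of their
formula. Both cohomology groups are computed at once, as the kernel and the
cokernel of one map between spaces of functions on a Cayley--Abels graph. An
appendix applies the same computation to permutation modules.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}
A classical link between the geometry of a finitely generated group $G$ and its
cohomology is the formula
\[
 e(G)=1-\mathrm{rk}_\Z\mathrm{H}^0(G,\Z[G])+\mathrm{rk}_\Z\mathrm{H}^1(G,\Z[G])
\]
for the number of ends, due to E.~Specker \cite[Satz~IV]{specker}.

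Both sides have counterparts for a compactly generated totally disconnected
locally compact (=~t.d.l.c.) group $G$. Ends are read off from a Cayley--Abels
graph (cf.~\cite{abels,km}). Ordinary cohomology and the group ring are replaced
by the rational discrete cohomology $\dH^\bullet(G,-)$ and the standard bimodule
$\BiG$ of I.~Castellano and Th.~Weigel \cite{cw}. Castellano
\cite[Theorem~A*]{cast} proved that $e(G)>1$ exactly when $\dH^1(G,\BiG)\neq0$.
The full analogue of Specker's formula was then obtained by I.~Castellano,
B.~Marchionna and Th.~Weigel \cite[Theorem~A]{cmw}, and the aim of this note is
to give a simpler proof of it.

\begin{thmA}[cf.~Corollary~\ref{cor:specker}]
Every compactly generated t.d.l.c.~group $G$ satisfies
\[
 e(G)=1-\dim_\Q\dH^0(G,\BiG)+\dim_\Q\dH^1(G,\BiG).
\]
\end{thmA}
Here and below, dimensions and numbers of ends are taken in
$\Z_{\geq0}\cup\{\infty\}$.

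The proof in \cite[\S3]{cmw} approximates $\BiG$ by the permutation modules
$\Q[G/\caO]$, with $\caO$ a compact open subgroup. It starts from the
description of $\dH^1(G,\Q[G/\caO])$ by almost invariant sets given in
\cite{cast}. It then proves an upper bound for the dimension and, after
shrinking $\caO$, a lower bound. Finally it passes to the limit over $\caO$,
using that $\dH^1(G,-)$ commutes with this limit and that the transition maps
stay injective in cohomology. Compact groups are treated separately.

None of these steps is needed if one works with the whole of $\BiG$, viewed as
the space of compactly supported locally constant functions on $G$. A
homomorphism into this space is determined by its values at $1\in G$, and so it
is just a linear form satisfying a finiteness condition (Lemma~\ref{lem:hom}).
Applied to the vertices and to the edges of one Cayley--Abels graph $\Gamma$,
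this remark gives
\begin{equation}\label{eq:intro}
 \dH^0(G,\BiG)\cong\caF_0\cap\Q,\qquad \dH^1(G,\BiG)\cong\caF/(\caF_0+\Q).
\end{equation}
Here $\caF$ consists of the functions on the vertices that change their value
along only finitely many edges, $\caF_0$ of the finitely supported functions,
and $\Q$ of the constants. As $\caF/\caF_0$ has dimension $e(\Gamma)$
(Lemma~\ref{lem:ends}), Theorem~A follows.

The ingredients come from the theory of discrete groups. Lemma~\ref{lem:ends} is
a classical way of counting ends (cf.~\cite[\S5]{sw}), and Lemma~\ref{lem:hom}
is modelled on \cite[Lemma~VIII.7.4]{brown}. For t.d.l.c.~groups, the
augmentation sequence of Fact~\ref{fact:les} was used in \cite[\S3.2]{cast}, and
the closest precedent of \eqref{eq:intro} is \cite[Equation~(6.13)]{cw}. The
latter identifies $\dH^\bullet(G,\Cc)$ with the compactly supported cohomology
of a contractible complex on which $G$ acts properly and cocompactly. A
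compactly generated group need not admit such a complex. The point of this note
is that a connected graph is enough in degrees $0$ and $1$, because
Lemma~\ref{lem:hom} applies directly to the kernel of the augmentation, which
need not be projective.

No result of \cite{cmw} or \cite{cast} is used in the proof.
Appendix~\ref{s:perm}, on which Theorem~A does not depend, computes the
dimension of $\dH^1(G,\Q[G/\caO])$. It shows in particular that the intermediate
result \cite[Theorem~3.2]{cmw} needs the hypothesis $e(G)<\infty$.

\section{Preliminaries}\label{s:prelim}
\subsection{Graphs}
Graphs $\Gamma=(V,E)$ are non-empty and undirected, without loops or multiple
edges. We write $\vec E=\{(v,w)\mid\{v,w\}\in E\}$ for the set of oriented edges
and, for $A\subseteq V$, we write $\Gamma-A$ for the subgraph induced on
$V\setminus A$. If $\Gamma$ is connected and locally finite, its \emph{number of
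ends} $e(\Gamma)$ is the supremum, over the finite sets $A\subseteq V$, of the
number of infinite connected components of $\Gamma-A$.

\subsection{Cayley--Abels graphs}\label{ss:ca}
A compactly generated t.d.l.c.~group $G$ acts vertex-transitively, with compact
open vertex stabilisers, on some connected locally finite graph $\Gamma=(V,E)$
(cf.~\cite[Theorem~2.2]{km}). Such a graph is called a \emph{Cayley--Abels
graph} of $G$, and by definition $e(G)=e(\Gamma)$. The proof below works for
every choice of $\Gamma$, so it also reproves that $e(G)$ is well defined.

The action of $G$ on $\vec E$ has compact open stabilisers $G_v\cap G_w$. It has
finitely many orbits, since each orbit contains one of the finitely many edges
leaving a given vertex.

\subsection{Rational discrete cohomology}
Let $G$ be a t.d.l.c.~group. A left $\Q[G]$-module is \emph{discrete} if all its
elements have open stabilisers. Discrete modules form an abelian category with
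enough injectives. The right derived functors of $\Hom_G(M,-)$ in this category
are denoted by $\dExt^k_G(M,-)$, and $\dH^k(G,-)=\dExt^k_G(\Q,-)$
(cf.~\cite[\S2]{cw}).

\begin{fact}\label{fact:les}
Let $V$ be a transitive $G$-set with compact open stabilisers, and let $N$ be
the kernel of the augmentation $\Q[V]\to\Q$, $v\mapsto1$. For every discrete
module $B$, the restriction map
\[
 \Hom_G(\Q[V],B)\longrightarrow\Hom_G(N,B)
\]
has kernel $\dH^0(G,B)$ and cokernel $\dH^1(G,B)$.
\end{fact}
\begin{proof}
Let $K$ be the stabiliser of a point of $V$. Then $\Hom_G(\Q[V],-)$ is the
functor of $K$-fixed points. It is exact on discrete modules, because a preimage
of a $K$-fixed element can be averaged over its finite $K$-orbit. Hence
$\dExt^1_G(\Q[V],B)=0$, and the claim is the beginning of the long exact
sequence associated to $0\to N\to\Q[V]\to\Q\to0$.
\end{proof}

\subsection{The standard bimodule}
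By definition, $\BiG$ is the direct limit of the modules $\Q[G/K]$ over the
compact open subgroups $K\leq G$. For $H\leq K$, the transition map sends $gK$
to the average of the $|K:H|$ left cosets of $H$ contained in $gK$. Only the
left module structure matters here. Let $G$ act on functions $u\colon G\to\Q$ by
$(h\cdot u)(g)=u(h^{-1}g)$, and let $\Cc$ be the submodule of locally constant
functions with compact support.

\begin{fact}[{cf.~\cite[\S4.7]{cw}}]\label{fact:bi}
The left $\Q[G]$-modules $\BiG$ and $\Cc$ are isomorphic.
\end{fact}
\begin{proof}
Fix a compact open subgroup $U$; its open subgroups $K$ are cofinal in the
direct system. The maps $\Q[G/K]\to\Cc$, $gK\mapsto|U:K|\,\chi_{gK}$, are
injective, $G$-linear and compatible with the transition maps. Their images
exhaust $\Cc$: by van Dantzig's theorem, each compact open subset of $G$ is a
finite union of left cosets of any sufficiently small $K$.
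\end{proof}

\section{Specker's formula for compactly generated t.d.l.c.~groups}\label{s:main}
\subsection{Functions with finite coboundary}
Let $\Gamma=(V,E)$ be a connected locally finite graph. The \emph{coboundary} of
a function $f\colon V\to\Q$ is the function $df\colon\vec E\to\Q$ given by
$df(v,w)=f(w)-f(v)$. Put
\begin{align*}
 \caF=\caF(\Gamma)&=\{f\colon V\to\Q\mid df\text{ has finite support}\},\\
 \caF_0=\caF_0(\Gamma)&=\{f\colon V\to\Q\mid f\text{ has finite support}\}.
\end{align*}
The space $\caF$ contains the constant functions, which we identify with $\Q$.
By local finiteness it also contains $\caF_0$.

\begin{lem}\label{lem:ends}
One has $\dim_\Q\caF/\caF_0=e(\Gamma)$.
\end{lem}
\begin{proof}
For a finite set $A\subseteq V$, let $\caF_A$ be the space of functions on $V$
that are constant on each component of $\Gamma-A$. Equivalently, $f\in\caF_A$ if
$df$ is supported on the finitely many edges meeting $A$. Thus $\caF$ is the
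directed union of the spaces $\caF_A$.

As $\Gamma$ is connected and locally finite, $\Gamma-A$ has finitely many
components. So $f\in\caF_A$ lies in $\caF_0$ if and only if it vanishes on the
infinite ones. The dimension of the image of $\caF_A$ in $\caF/\caF_0$ is
therefore the number of infinite components of $\Gamma-A$. Now take the supremum
over $A$.
\end{proof}

\subsection{Homomorphisms into \texorpdfstring{$\Cc$}{Cc(G,Q)}}
\begin{lem}\label{lem:hom}
Let $G$ be a t.d.l.c.~group and let $X$ be a $G$-set with compact open
stabilisers and finitely many orbits. Let $M$ be a discrete module and let
$p\colon X\to M$ be a $G$-map whose image spans $M$. Then evaluation at $1$,
that is, $\varphi\mapsto\big(m\mapsto\varphi(m)(1)\big)$, is an isomorphism
\[
 \Hom_G(M,\Cc)\cong\{\lambda\in\Hom_\Q(M,\Q)\mid
 \lambda\circ p\text{ has finite support}\}.
\]
\end{lem}
\begin{proof}
A $G$-linear map $\varphi$ from $M$ to the module of \emph{all} functions
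$G\to\Q$ satisfies $\varphi(m)(g)=\varphi(g^{-1}m)(1)$. Hence evaluation at $1$
is a bijection between such maps and linear forms $\lambda$ on $M$, with inverse
$\lambda\mapsto\varphi_\lambda$ given by
\begin{equation}\label{eq:phi}
 \varphi_\lambda(m)(g)=\lambda(g^{-1}m).
\end{equation}
Since $p(X)$ spans $M$, the map $\varphi_\lambda$ takes values in $\Cc$ if and
only if, for every $x\in X$, the function
\[
 \varphi_\lambda(p(x))\colon g\longmapsto(\lambda\circ p)(g^{-1}x)
\]
lies in $\Cc$. This function is constant on the compact open cosets $G_xg$, and
these cosets correspond bijectively to the points $g^{-1}x$ of the orbit $Gx$.
So it is locally constant, and its support is compact if and only if
$\lambda\circ p$ is non-zero at only finitely many points of $Gx$. As there are
finitely many orbits, the claim follows.
\end{proof}

\subsection{The number of ends}
\begin{thm}\label{thm:main}
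Let $G$ be a compactly generated t.d.l.c.~group, let $\Gamma=(V,E)$ be a
Cayley--Abels graph of $G$, and let $\caF=\caF(\Gamma)$, $\caF_0=\caF_0(\Gamma)$.
Then
\[
 \dH^0(G,\BiG)\cong\caF_0\cap\Q\qquad\text{and}\qquad
 \dH^1(G,\BiG)\cong\caF/(\caF_0+\Q).
\]
\end{thm}
\begin{proof}
By Fact~\ref{fact:bi} we may replace $\BiG$ with $\Cc$. Linear forms on $\Q[V]$
are functions $f\colon V\to\Q$, so Lemma~\ref{lem:hom} with $X=V$ gives
\[
 \Hom_G(\Q[V],\Cc)\cong\caF_0.
\]
Let $N$ be the kernel of the augmentation $\Q[V]\to\Q$. Linear forms on $N$ are
functions $f\colon V\to\Q$ modulo constants. Since $\Gamma$ is connected, $N$ is
spanned by the image of the $G$-map $p\colon\vec E\to N$, $p(v,w)=w-v$, and the
composite of $p$ with the form defined by $f$ is $df$. So Lemma~\ref{lem:hom}
with $X=\vec E$ (cf.~Section~\ref{ss:ca}) gives
\[
 \Hom_G(N,\Cc)\cong\caF/\Q.
\]
Evaluation at $1$ commutes with restriction from $\Q[V]$ to $N$. The restriction
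map of Fact~\ref{fact:les} is therefore the canonical map $\caF_0\to\caF/\Q$,
whose kernel is $\caF_0\cap\Q$ and whose cokernel is $\caF/(\caF_0+\Q)$.
\end{proof}

\begin{cor}\label{cor:specker}
For every compactly generated t.d.l.c.~group $G$ one has
\[
 e(G)=1-\dim_\Q\dH^0(G,\BiG)+\dim_\Q\dH^1(G,\BiG).
\]
\end{cor}
\begin{proof}
By Theorem~\ref{thm:main}, the image of the constants in $\caF/\caF_0$ has
dimension $1-\dim_\Q\dH^0(G,\BiG)$, and the quotient by this image is
$\dH^1(G,\BiG)$. By Lemma~\ref{lem:ends}, the two dimensions add up to
$e(\Gamma)=e(G)$.
\end{proof}

\appendix
\section{Coefficients in a permutation module}\label{s:perm}
Let $\Gamma=(V,E)$ be a Cayley--Abels graph of $G$ and let $\caO\leq G$ be a
compact open subgroup. Denote by $\caO\backslash\Gamma$ the graph whose vertices
are the $\caO$-orbits on $V$, two distinct orbits being adjacent if they contain
adjacent vertices. The orbits are finite, so this graph is connected and locally
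finite. Its number of ends is an analogue of the number of ends of a pair of
groups (cf.~\cite{houghton,scott}).

\begin{prop}\label{prop:perm}
If $G$ is not compact, then
$\dim_\Q\dH^1(G,\Q[G/\caO])=e(\caO\backslash\Gamma)-1$.
\end{prop}
\begin{proof}
Identify $\Q[G/\caO]$ with the right $\caO$-invariant functions in $\Cc$. By
\eqref{eq:phi}, a homomorphism $\varphi_\lambda\colon M\to\Cc$ takes values in
this submodule if and only if $\lambda$ is $\caO$-invariant. Moreover, a
function $f$ on $V$ that is $\caO$-invariant modulo constants is
$\caO$-invariant. Indeed, if $\omega\in\caO$ and $f(\omega v)=f(v)+c$ for all
$v$, then summing over an $\caO$-orbit gives $c=0$. The proof of
Theorem~\ref{thm:main} thus yields
\[
 \dH^1(G,\Q[G/\caO])\cong\caF^{\caO}/(\caF_0^{\caO}+\Q).
\]
Since the $\caO$-orbits are finite, $\caF^{\caO}=\caF(\caO\backslash\Gamma)$ and
$\caF_0^{\caO}=\caF_0(\caO\backslash\Gamma)$. Since $G$ is not compact, $V$ is
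infinite and $\caF_0^{\caO}\cap\Q=0$. Lemma~\ref{lem:ends}, applied to
$\caO\backslash\Gamma$, completes the proof.
\end{proof}

\begin{example}
The $3$-regular tree $T$ is a Cayley--Abels graph of $G=\Aut(T)$, so
$e(G)=\infty$. For $n\geq1$, let $\caO_n$ be the pointwise stabiliser of the
ball of radius $n$ about a fixed vertex. Then $\caO_n\backslash T$ is this ball
with a ray attached to each of its $3\cdot2^{n-1}$ leaves, whence
\[
 \dim_\Q\dH^1(G,\Q[G/\caO_n])=3\cdot2^{n-1}-1<\infty.
\]
The subgroups $\caO_n$ form a neighbourhood basis at $1$. So the equality
$\dim_\Q\dH^1(G,\Q[G/\caO])=e(G)-1$ for all sufficiently small $\caO$, stated in
\cite[Theorem~3.2]{cmw}, can fail when $e(G)=\infty$. The reason is that the
subgroup chosen in its proof depends on the finite number of ends being
separated. That proof does show that the dimensions are unbounded as $\caO$
shrinks, which is enough for the deduction of Theorem~A in \cite{cmw}.
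\end{example}

\end{document}
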